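\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ov}{\overline}

\begin{document}

\begin{center}
{\bf ON THE PARTITION REGULARITY OF $(B+C)\cup BC$ OVER FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
We show that in every finite partition of an infinite field, some cell contains both the sumset $B+C$ and the product set $BC$ of two infinite sets $B$ and $C$. This settles, over $\QQ$ and every other infinite field, a problem that Kra, Moreira, Richter, and Robertson posed over $\NN$. Next, we show that every subset of a countably infinite field that has positive density for a doubly invariant mean has a dilate containing such a configuration, and that the dilation cannot be omitted. The proofs use the rescaling $(x,y)\mapsto(tx,y/t)$, which fixes $xy$ and moves $x+y$, to reduce the problem to one about Schur triples in a compact group.

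\section{Introduction}

A configuration is called \emph{partition regular} over a set $S$ when no finite partition of $S$ can keep it out of every cell. Configurations involving both sums and products have usually been understood over fields first. Bergelson and Moreira \cite{BM} treated $\{x+y,xy\}$ over infinite fields before Moreira \cite{Moreira} treated it over $\NN$. The configuration $\{x,y,x+y,xy\}$ was handled over large prime fields by Green and Sanders \cite{GS} and over $\QQ$ by Bowen and Sabok \cite{BS}. Hindman's conjecture on all sums and products of a finite set was proven over $\QQ$ by Alweiss \cite{Alweiss}, and over $\NN$ in a recent preprint of OpenAI \cite{OpenAI}.

Infinite configurations behave differently. Ramsey's Theorem gives an infinite set whose pairwise sums lie in one cell, and another whose pairwise products lie in one cell. However, Hindman \cite{Hindman} found a finite partition of $\NN$ in which no cell contains all sums and all products of two distinct members of an infinite set (see also \cite{Witnesses}, \cite{HIL}). Kra, Moreira, Richter, and Robertson \cite{KMRR1}, \cite{KMRR2} asked whether this obstruction disappears when two sets are allowed: must some cell of a finite partition of $\NN$ contain
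\[
(B+C)\cup BC=\{x+y,\ xy\ |\ x\in B,\ y\in C\}
\]
for infinite sets $B$ and $C$? The theorems of \cite{Alweiss} and \cite{OpenAI} give finite sets $B$ and $C$ of any prescribed size, and other infinite sum-product configurations are studied in \cite{Griffin}. To our knowledge, the problem with both sets infinite was open over $\QQ$ and over every other infinite field. Theorem \ref{Main} solves it over all of these fields. We do not solve it over $\NN$.

A \emph{doubly invariant mean} on a countably infinite field $K$ is a positive linear functional $\E$ on $\ell^\infty(K)$ with $\E1=1$ that is invariant under all translations and all nonzero dilations. Such means exist because the affine group of $K$ is solvable. We write $K^\times=K\setminus\{0\}$.

\begin{theorem}\label{Main}
Let $K$ be an infinite field.
\begin{enumerate}[(i)]
\item For any $a,b,c\in K^\times$ and any partition $K^\times=\bigcup_{i=1}^rA_i$, there exist $1\le i\le r$ and infinite sets $B,C\subseteq K$ for which
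\[
(aB+bC)\cup cBC\subseteq A_i.
\]
\item Suppose that $K$ is countable, $\E$ is a doubly invariant mean, and $\E1_A>0$. Then there exist $t\in K^\times$ and infinite sets $B,C\subseteq K$ for which $(B+C)\cup BC\subseteq tA$.
\item There exist a doubly invariant mean $\E$ on $\QQ$ and a set $A\subseteq\QQ$ with $\E1_A=\frac12$ that does not contain $(B+C)\cup BC$ for any infinite $B,C\subseteq\QQ$.
\end{enumerate}
\end{theorem}

Our argument has parallels with the method that Farhangi and Magner \cite{FM} used for the equation $ax+by=cwz^n$. They work with one notion of largeness that is compatible with both operations, they exploit the fact that rescaling affects the additive and multiplicative sides differently, and they obtain obstructions from $p$-adic valuations. Where they use an ultrafilter, we use a doubly invariant mean, as in \cite{BM}. Their rescaling $(x,y)\mapsto(tx,ty)$ accounts for the coefficients in (i) and the form of (ii), and a valuation gives (iii). Most of our work concerns the opposite rescaling $(x,y)\mapsto(tx,y/t)$, which leads to the following result. Compact groups are written multiplicatively and carry their Haar probability measures.

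\begin{theorem}\label{Model}
Let $\E$ be a doubly invariant mean on a countably infinite field $K$, and let $\cA$ be a countable family of subsets of $K$ that is closed under nonzero dilations. There exist compact metrizable abelian groups $\Xi$ and $\Gamma$, a homomorphism $\gamma:K^\times\to\Gamma$ with dense image, a probability space $Y$, and measurable functions $V_A:\Xi\times\Gamma\times Y\to[0,1]$ for $A\in\cA$, such that the following hold with $v_A(s,\psi):=\int V_A(\eta,s,\psi)\,d\eta$.
\begin{enumerate}[(i)]
\item We have $\int V_A=\E1_A$. If $A_1,\dots,A_r\in\cA$ partition $K^\times$, then $\sum_iV_{A_i}=1$ a.e.
\item For $t\in K^\times$ we have $v_{tA}(\gamma(t)s,\psi)=v_A(s,\psi)$ a.e.
\item If $A,A'\in\cA$ satisfy
\begin{equation}\label{Positive}
\int V_A(\eta,s,\psi)\,V_A(\eta,s',\psi)\,v_{A'}(ss',\psi)\,d\eta\,ds\,ds'\,d\psi>0,
\end{equation}
then there exist infinite sets $B,C\subseteq K$ with $B+C\subseteq A$ and $BC\subseteq A'$.
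\end{enumerate}
\end{theorem}

The group $\Xi$ records quadratic phases and $\Gamma$ records multiplicative characters. The same two kinds of functions control the finite field problem of Green and Sanders \cite{GS}. Our passage from a positive integral to two infinite sets is modeled on the proofs of the Erd\H{o}s sumset conjecture by Moreira, Richter, and Robertson \cite{MRR} and by Host \cite{Host}. Comparing a function with its dilates is an idea familiar from \cite{Katai} and \cite{BM}.

The paper is organized as follows. Section \ref{Prelim} collects the tools that we need. In Section \ref{Deduction} we deduce Theorem \ref{Main} from Theorem \ref{Model}. In Section \ref{Reduction} we use rescaling to reduce the additive side of the problem to quadratic phases, and in Section \ref{ModelProof} we prove Theorem \ref{Model}. Section \ref{Conclusion} discusses what remains open.

\section{Preliminaries}\label{Prelim}

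In Sections \ref{Prelim}, \ref{Reduction}, and \ref{ModelProof} we fix a countably infinite field $K$ and a doubly invariant mean $\E$, and we write $\E_xf(x)$ for $\E f$. Finite sets have mean $0$, so finitely many values of a variable may always be ignored. In particular, $\E$ is also an invariant mean on $K^\times$. We extend characters of $K^\times$ to $K$ by setting $\chi(0)=1$.

\subsection{Means and kernels}

We identify $\ell^\infty(K)$ with $C(\beta K)$ and subsets of $K$ with their closures in $\beta K$. Then $\E$ is integration against a Baire probability measure $m$ on $\beta K$, which is preserved by translations and nonzero dilations. Let $\cI$ and $\cJ$ be the $\sigma$-algebras of sets that are invariant, up to null sets, under translations and dilations respectively. If $f$ is $\cI$-measurable, then so is $z\mapsto f(tz)$. Conditional expectations are denoted by $E(\,\cdot\,|\,\cdot\,)$.

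The iterated mean $H\mapsto\E_x\E_yH(x,y)$ likewise defines a measure $m_2$ on $\beta(K^2)$. The two coordinates push $m_2$ forward to $m\times m$. For $H\in L^2(m_2)$, let $[H]\in L^2(m\times m)$ be the conditional expectation of $H$ on the two coordinates, so that
\[
\int[H](x,y)u_1(x)u_2(y)\,d(m\times m)=\int H(x,y)u_1(x)u_2(y)\,dm_2
\]
for $u_1,u_2\in\ell^\infty(K)$. We write $W^\top(x,y)=W(y,x)$. Since the order of the two means matters, $[H]$ need not be symmetric when $H$ is. For $t\in K^\times$ the operator
\[
R_tH(x,y)=H(tx,y/t)
\]
is unitary on $L^2(m_2)$ and on $L^2(m\times m)$, and $[R_tH]=R_t[H]$.

The maps $xy$ and $\lambda x+\mu y$ with $\mu\ne0$ push $m_2$ forward to $m$. Hence $g(xy)$ and $f(\lambda x+\mu y)$ are well defined in $L^2(m_2)$ for $f,g\in L^2(m)$. If $H$ is a finite product of bounded functions of these two forms and $u\in\ell^\infty(K)$, then
\begin{equation}\label{Iterated}
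\int u(x)H(x,y)\,dm_2=\E_x\,u(x)\int H(x,y)\,dm(y).
\end{equation}
For continuous factors this is the definition of $m_2$. The general case follows by bounded approximation in $L^2(m)$, since the errors are uniform in $x\neq0$. For example, \eqref{Iterated} shows that $\iota(x+y)=\iota(y)$ in $L^2(m_2)$ for $\iota\in L^\infty(\cI)$.

We use the following classical theorems, which hold for every invariant mean.

\begin{theorem}[von Neumann, Wiener]\label{Classical}
Let $G$ be $(K,+)$ or $K^\times$.
\begin{enumerate}[(i)]
\item If $(U_t)_{t\in G}$ is a unitary representation and $P$ is the projection onto its invariant vectors, then $\E_t\langle U_tv,w\rangle=\langle Pv,w\rangle$. In particular, if $w$ is invariant, then
\begin{equation}\label{vdC}
|\langle v,w\rangle|^2\le\|w\|^2\,\E_t\langle U_tv,v\rangle.
\end{equation}
\item If $\rho,\sigma$ are finite complex measures on $\widehat G$ and $\hat\rho(t)=\int\chi(t)\,d\rho(\chi)$, then $\E_t\,\hat\rho(t)\ov{\hat\sigma(t)}=\sum_\chi\rho(\{\chi\})\ov{\sigma(\{\chi\})}$.
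\end{enumerate}
\end{theorem}

\begin{theorem}[Finite Unions Theorem, see \cite{GRS}]\label{Unions}
For $r,k\in\NN$ there exists $n\in\NN$ such that, for any $r$-coloring of the nonempty subsets of $\{1,\dots,n\}$, there are $k$ pairwise disjoint nonempty sets all of whose nonempty unions have the same color.
\end{theorem}

\subsection{Correlation functions}

We now describe a class of functions for which the order of the means is irrelevant. A map between abelian groups is \emph{polynomial} if all of its iterated differences of some fixed order vanish. Compositions of such maps are polynomial \cite{Leibman}.

\begin{definition}
A \emph{correlation function} on $K^d$ is a function of the form
\[
N(z)=\int_X\prod_{j=1}^kF_j\circ T_j(z),
\]
where $X$ is a probability space, $F_j\in L^\infty(X)$, and $T_1,\dots,T_k$ are polynomial maps from $(K^d,+)$ to one abelian group of measure preserving transformations of $X$. Let $\cD_d$ be the uniformly closed linear span of the correlation functions on $K^d$.
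\end{definition}

Taking products of probability spaces shows that $\cD_d$ is a unital $C^*$-subalgebra of $\ell^\infty(K^d)$. These algebras are stable under substituting polynomials over $K$ for the variables, and in particular under fixing variables. Rotations of the unit circle $\TT$ show that every polynomial map $K\to\TT$ lies in $\cD_1$. The next result follows by integration from Zorin-Kranich's extension to amenable groups of the norm convergence theorem of Walsh \cite{Walsh}.

\begin{theorem}[\cite{ZK}]\label{Convergence}
For $N\in\cD_d$, the averages of $N$ along every F\o lner sequence of $(K^d,+)$ converge to one and the same limit $M(N)$.
\end{theorem}

Invertible linear substitutions preserve F\o lner sequences, so they preserve $M$. For $N\in\cD_2$ we define the box norm by
\[
\|N\|_\square^4=M\big(N(z,w)\ov{N(z,w')}\,\ov{N(z',w)}N(z',w')\big).
\]

\begin{lemma}\label{Fubini}
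\begin{enumerate}[(i)]
\item Every translation invariant mean on $K^d$ takes the value $M(N)$ at $N\in\cD_d$. In particular, $M(N)$ can be computed by applying $\E$ to the $d$ variables in any order.
\item If $\nu\in\cD_1$, then $E(\nu|\cI)=\E\nu$.
\item If $\mathbb M$ is a translation invariant mean on $K^2$, $N\in\cD_2$, and $f_1,f_2\in\ell^\infty(K)$, then
\[
\big|\mathbb M\big(N(z,w)f_1(z)f_2(w)\big)\big|\le\|N\|_\square\|f_1\|_\infty\|f_2\|_\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\Phi_n)$ be a F\o lner sequence in $(K,+)$. Arbitrary translates of the sets $\Phi_n^d$ again form a F\o lner sequence, so the average of $N$ over $z+\Phi_n^d$ tends to $M(N)$ uniformly in $z$. Applying an invariant mean in $z$ gives (i). By Theorem \ref{Classical}(i) and item (i),
\[
\|E(\nu|\cI)\|_2^2=\E_k\E_z\,\nu(z+k)\ov{\nu(z)}=\E_z\E_k\,\nu(z+k)\ov{\nu(z)}=|\E\nu|^2,
\]
which gives (ii). For (iii), assume that $|f_1|,|f_2|\le1$. By two applications of the Cauchy--Schwarz inequality, the average of $Nf_1f_2$ over $(z+\Phi_n)\times(w+\Phi_n)$ is at most the box norm of $N$ on that square in absolute value. The latter tends to $\|N\|_\square$ uniformly in $(z,w)$, and we apply $\mathbb M$.
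\end{proof}

Let $\cN$ be the $\sigma$-algebra on $\beta K$ generated by $\cD_1$. Then $\cD_1$ is dense in $L^2(\cN)$, and Lemma \ref{Fubini}(ii) says that $\cN$ and $\cI$ are independent.

\subsection{Quadratic phases}

\begin{definition}
A \emph{quadratic phase} is a function $q:K\to\TT$ for which there is a character $\beta_q$ of $(K,+)$ satisfying
\begin{equation}\label{Phase}
q(x+y)=q(x)q(y)\beta_q(xy)\quad\text{for all }x,y\in K.
\end{equation}
Let $Q$ be the group of quadratic phases and let $\cQ$ be the $\sigma$-algebra that it generates.
\end{definition}

The group $Q$ contains the additive characters, and $q\mapsto\beta_q$ is a homomorphism. Quadratic phases are polynomial maps, so $\cQ\subseteq\cN$.

\begin{lemma}\label{Phases}
\begin{enumerate}[(i)]
\item Every character $\beta$ of $(K,+)$ equals $\beta_q$ for some $q\in Q$.
\item If $q\in Q\setminus\{1\}$, $\iota\in L^\infty(\cI)$, $\chi$ is a character of $K^\times$, and $j\in L^\infty(\cJ)$, then $\int q\iota\chi j\,dm=0$.
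\end{enumerate}
\end{lemma}

\begin{proof}
The rule $(x,s)(y,s')=(x+y,ss'\beta(xy))$ makes $K\times\TT$ an abelian extension of $K$ by $\TT$. It splits because $\TT$ is divisible, and a splitting $x\mapsto(x,q(x))$ proves (i).

For (ii), we first check that $\E q=0$. If $\beta_q=1$, then $q$ is a nontrivial character. Otherwise $|\E q|^2=\E_k\E_z\,q(z+k)\ov{q(z)}=\E_k\,q(k)\E_z\beta_q(zk)=0$. Now let $t\ne0,\pm1$ and put $q_t(z)=q(tz)\ov{q(z)}$. This is a quadratic phase with $\beta_{q_t}(z)=\beta_q((t^2-1)z)$, and $q_t(z)=q((t-1)z)$ when $\beta_q=1$. In both cases $q_t\ne1$. For $v=q\iota\chi$, Lemma \ref{Fubini}(ii) therefore gives
\[
\int v(tz)\ov{v(z)}\,dm=\chi(t)\int q_t(z)\iota(tz)\ov{\iota(z)}\,dm=0.
\]
The result follows from \eqref{vdC} applied to the dilations.
\end{proof}

\section{On the Partition Regularity of $(aB+bC)\cup cBC$}\label{Deduction}

In this section we take Theorem \ref{Model} for granted and prove the three parts of Theorem \ref{Main}.

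\begin{proof}[Proof of Theorem \ref{Main}(i)]
By passing to a countably infinite subfield containing $a,b,c$, we may assume that $K$ is countable. We first treat $a=b=c=1$. Apply Theorem \ref{Model} to any doubly invariant mean and to the family of dilates of $A_1,\dots,A_r$. It suffices to prove \eqref{Positive} with $A=A'=A_i$ for some $i$. If this fails, then we can fix $\psi\in Y$, which we omit from the notation, such that $\sum_iv_{A_i}(s)=1$ for a.e.\ $s$ and
\begin{equation}\label{Vanishing}
v_{A_i}(ss')\int V_{A_i}(\eta,s)V_{A_i}(\eta,s')\,d\eta=0\quad\text{for all $i$ and a.e.\ }(s,s')\in\Gamma^2.
\end{equation}
Color almost every $s\in\Gamma$ by the least $i$ for which $v_{A_i}(s)\ge\frac1r$.

Let $n$ be given by Theorem \ref{Unions} with $k=r+1$. Choose $s_1,\dots,s_n\in\Gamma$ independently with Haar distribution, and put $s_I=\prod_{l\in I}s_l$. If $I$ and $J$ are disjoint and nonempty, then $(s_I,s_J)$ has Haar distribution on $\Gamma^2$. We may therefore fix an outcome in which every $s_I$ is colored and all such pairs satisfy \eqref{Vanishing}. Theorem \ref{Unions} provides disjoint sets $I_0,\dots,I_r$ and a color $i$ shared by all $s_{I_j}$ and all $s_{I_j}s_{I_l}$ with $j\ne l$. Each of the $r+1$ sets $\{\eta\ |\ V_{A_i}(\eta,s_{I_j})>0\}$ has measure at least $\frac1r$, so two of them meet in positive measure. The corresponding pair violates \eqref{Vanishing}.

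For general $a,b,c$ we rescale as in \cite{FM}. Let $d=\frac{ab}c$. The previous case, applied to the cells $d^{-1}A_i$, gives infinite sets $B_0,C_0$ with $d(B_0+C_0)\cup dB_0C_0\subseteq A_i$ for some $i$. The sets $B=\frac daB_0$ and $C=\frac dbC_0$ satisfy $aB+bC=d(B_0+C_0)$ and $cBC=dB_0C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Apply Theorem \ref{Model} to the family of dilates of $A$, and suppose that \eqref{Positive} fails for $A'=dA$ for every $d\in K^\times$. For a positive measure set of $\psi$, the function $v_A(\cdot,\psi)$ is not a.e.\ zero. For almost every such $\psi$, the set $\bigcup_d\{s\ |\ v_{dA}(s,\psi)>0\}$ has positive measure and is invariant up to null sets under the dense subgroup $\gamma(K^\times)$, so it has full measure. Consequently
\[
\int\Big(\int V_A(\eta,s,\psi)\,ds\Big)^2d\eta=\int V_A(\eta,s,\psi)V_A(\eta,s',\psi)\,d\eta\,ds\,ds'=0,
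\]
contrary to the choice of $\psi$. Hence there exist $d\in K^\times$ and infinite sets $B_0,C_0$ with $B_0+C_0\subseteq A$ and $B_0C_0\subseteq dA$. We take $t=d^{-1}$, $B=tB_0$, and $C=tC_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(iii)]
By \cite{BM} there are finite sets $F_n\subseteq\QQ^\times$ that form a F\o lner sequence for both addition and multiplication. Let $v_2$ be the $2$-adic valuation. For each $k$ the additive subgroup $\{z\ |\ v_2(z)\ge-k\}$ has infinite index in $\QQ$, so it has density $0$ along $(F_n)$. After passing to a subsequence and deleting a vanishing proportion of each set, we may assume that $v_2<-n$ on $F_n$. Let $\E$ be the limit of the averages over $F_n$ along a nonprincipal ultrafilter, and let
\[
A=\Big\{z\in\bigcup_nF_n\ \Big|\ v_2(z)\text{ is odd}\Big\}.
\]
Multiplication by $2$ changes the parity of $v_2$, so $\E1_A=\frac12$.

Suppose that $B+C\subseteq A$ with $B$ and $C$ infinite, and fix $x\in B$. Only finitely many members of $A$ have valuation at least $v_2(x)$. Hence $v_2(y)=v_2(x+y)$ is odd for all but finitely many $y\in C$. By symmetry, all but finitely many members of $B$ have odd valuation. Some member of $BC$ thus has even valuation and lies outside $A$.
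\end{proof}

\section{Reduction to Quadratic Phases}\label{Reduction}

For $f,f'\in L^2(m)$ and $g\in L^\infty(m)$ we define
\[
W_{f,g}=[f(x+y)g(xy)]\quad\text{and}\quad\Lambda_g(f,f')=\int W_{f,g}\,W_{f',g}^\top\,d(m\times m).
\]
We have $\|W_{f,g}\|_2\le\|f\|_2\|g\|_\infty$, and $\Lambda_g$ is a symmetric bilinear form. Lemma \ref{Bipartite} will produce the sets $B$ and $C$ whenever $\Lambda_{1_{A'}}(1_A,1_A)>0$. The goal of this section is the following result.

\begin{theorem}\label{Characteristic}
If $f,g\in L^\infty(m)$ and $f^\flat=E(f|\cI\vee\cQ)$, then $\Lambda_g(f,f)=\Lambda_g(f^\flat,f^\flat)$.
\end{theorem}

We pass first to $\cI\vee\cN$ and then to $\cI\vee\cQ$. Both steps use the invariance of $g(xy)$ under $R_t$, so both lead to the functions
\[
H_t^f(x,y)=f(tx+y/t)\ov{f(x+y)},\qquad t\ne0,\pm1.
\]

\begin{lemma}\label{TwoSums}
Let $f\in L^\infty(m)$ and $t\ne0,\pm1$.
\begin{enumerate}[(i)]
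\item We have $[H_t^f]\in L^2(\cN)\otimes L^2(m)$.
\item If $E(f|\cI\vee\cN)=0$, then $[H^f_t]$ is orthogonal to $L^2(\cN)\otimes L^2(\cN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_t(z)=f(z/t)$. By \eqref{Iterated}, integrating $[H_t^f]$ in $y$ against $u\in\ell^\infty(K)$ gives
\[
x\mapsto\int u(y)f_t(y+t^2x)\ov{f(y+x)}\,dm(y).
\]
This is a correlation function for the translation action on $(\beta K,m)$, which proves (i).

For (ii) we define, for $N\in\cD_2$,
\[
L(N)=\E_k\int N(z,z+k)\ov{f(z)}f_t(z+k)\,dm(z).
\]
Given $u_1,u_2\in\cD_1$, the substitutions $z=x+y$ and $k=(t^2-1)x$ in \eqref{Iterated} show that $\int u_1(x)u_2(y)H^f_t\,dm_2=L(N)$ for
\[
N(z,w)=u_1\Big(\frac{w-z}{t^2-1}\Big)u_2\Big(z-\frac{w-z}{t^2-1}\Big).
\]
It therefore suffices to show that $L$ vanishes on $\cD_2$.

If $N(z,w)=\varphi_1(z)\varphi_2(w)$ with $\varphi_1,\varphi_2\in\cD_1$, then Theorem \ref{Classical}(i) and the hypothesis on $f$ give
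\[
L(N)=\int\varphi_1\ov f\,E(\varphi_2f_t|\cI)\,dm=0.
\]
Next, $H\mapsto\E_k\E_zH(z,z+k)$ is a translation invariant mean on $K^2$. Lemma \ref{Fubini}(iii), together with bounded approximation of $f$ by continuous functions, yields
\begin{equation}\label{BoxBound}
|L(N)|\le\|f\|_\infty^2\|N\|_\square\quad\text{for all }N\in\cD_2.
\end{equation}

Now let $N\in\cD_2$ and $\varepsilon>0$. Project $N$ in $L^2(m_2)$ onto the closed span of the products $\varphi_1(z)\varphi_2(w)$ above, and let $N_0$ be a finite sum of such products within $\varepsilon$ of the projection. Then $N_1=N-N_0$ satisfies $L(N_1)=L(N)$, $\|N_1\|_2\le\|N\|_2+\varepsilon$, and
\[
|\E_z\E_wN_1(z,w)\varphi_1(z)\varphi_2(w)|\le\varepsilon\|\varphi_1\|_2\|\varphi_2\|_2\quad\text{for all }\varphi_1,\varphi_2\in\cD_1.
\]
For fixed $z',w'\in K$ we may take $\varphi_1=\ov{N_1(\cdot,w')}$ and $\varphi_2=\ov{N_1(z',\cdot)}$. By Lemma \ref{Fubini}(i) and the Cauchy--Schwarz inequality,
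\[
\|N_1\|_\square^4\le\varepsilon\,\E_{z'}\E_{w'}|N_1(z',w')|\,\|N_1(\cdot,w')\|_2\,\|N_1(z',\cdot)\|_2\le\varepsilon\|N_1\|_2^3.
\]
Applying \eqref{BoxBound} to $N_1$ and letting $\varepsilon\to0$ gives $L(N)=0$.
\end{proof}

Lemma \ref{TwoSums}(i) gives structure in the first variable only. In $\Lambda_g$, however, each variable is the first variable of one of the two kernels. This is what makes the next lemma work.

\begin{lemma}\label{FirstStep}
If $f,f',g\in L^\infty(m)$ and $E(f|\cI\vee\cN)=0$, then $\Lambda_g(f,f')=0$.
\end{lemma}

\begin{proof}
On the algebraic tensor product $L^\infty(m_2)\otimes L^\infty(m_2)$, consider the sesquilinear form
\[
\langle H_1\otimes H_1',H_2\otimes H_2'\rangle=\int[H_1\ov{H_2}]\,[H_1'\ov{H_2'}]^\top\,d(m\times m).
\]
Every finite matrix $([H_i\ov{H_j}])_{i,j}$ is a.e.\ positive semidefinite, and entrywise products of positive semidefinite matrices are positive semidefinite. The form is therefore positive semidefinite and defines a Hilbert space. Since $(R_{1/t}W)^\top=R_t(W^\top)$, the operators $U_t=R_t\otimes R_{1/t}$ form a unitary representation of $K^\times$ on this space.

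Let $v=f(x+y)\otimes f'(x+y)$ and $w=\ov{g(xy)}\otimes\ov{g(xy)}$. Then $w$ is invariant and $\langle v,w\rangle=\Lambda_g(f,f')$. For $t\ne0,\pm1$ we have
\[
\langle U_tv,v\rangle=\int[H_t^f]\,[H_{1/t}^{f'}]^\top\,d(m\times m).
\]
By Lemma \ref{TwoSums}(i), the first factor lies in $L^2(\cN)\otimes L^2(m)$ and the second lies in $L^2(m)\otimes L^2(\cN)$. We may thus replace the second factor by its projection onto $L^2(\cN)\otimes L^2(\cN)$, and the integral vanishes by Lemma \ref{TwoSums}(ii). Now \eqref{vdC} gives $\langle v,w\rangle=0$.
\end{proof}

The second step rests on an inverse theorem. Its proof examines the Fourier coefficients of the functions $\nu(z+h)\ov{\nu(z)}$, as in the work of Gowers \cite{Gowers}. Here the average over $t$ forces the frequencies to depend linearly on $h$.

\begin{lemma}\label{Inverse}
If $\nu\in\cD_1$, $|\nu|\le1$, and $\delta=\sup_{q\in Q}|\E\,\nu\ov q|$, then $\E_t\|H_t^\nu\|_\square^4\le\delta^2$.
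\end{lemma}

\begin{proof}
Let
\[
\kappa(h,k)=\E_z\,\nu(z)\ov{\nu(z+h)}\,\ov{\nu(z+k)}\nu(z+h+k).
\]
This is a correlation function, and for fixed $h$ it is a positive definite function of $k$ bounded by $1$. For $t\ne0,\pm1$ the linear map $(x,y)\mapsto(tx+y/t,x+y)$ is invertible, so Lemma \ref{Fubini}(i) gives
\[
\|H_t^\nu\|_\square^4=\E_h\E_k\,\kappa(th,k/t)\ov{\kappa(h,k)}=\E_h\E_k\,\kappa(th,k)\ov{\kappa(h,tk)}.
\]
The last integrand lies in $\cD_3$ as a function of $(t,h,k)$. After averaging in $t$, we may therefore exchange $\E_t$ with $\E_h$ and then replace $t$ by $t/h$. This gives
\begin{equation}\label{Exchange}
\E_t\|H_t^\nu\|_\square^4=\E_h\E_t\E_k\,\kappa(t,k)\ov{\kappa(h,tk/h)}.
\end{equation}

Fix $h\ne0$. By Bochner's Theorem, $\kappa(h,z/h)=\hat\sigma_h(z)$ for a positive measure $\sigma_h$ of mass at most $1$ on the dual of $(K,+)$. We apply Theorem \ref{Classical}(ii) in the variable $k$ for each $t\ne0$. The resulting series converges uniformly in $t$, so
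\begin{equation}\label{Atoms}
\E_t\E_k\,\kappa(t,k)\ov{\hat\sigma_h(tk)}=\sum_\beta\sigma_h(\{\beta\})\,\E_t\E_k\,\kappa(t,k)\ov{\beta(tk)}.
\end{equation}

Given $\beta$, use Lemma \ref{Phases}(i) to pick $q\in Q$ with $\beta_q=\beta$, and put $\varphi=\nu\ov q\in\cD_1$. Equation \eqref{Phase} gives $q(z)\ov{q(z+t)}\,\ov{q(z+k)}q(z+t+k)=\beta(tk)$. Hence, by Lemma \ref{Fubini}(ii) and Theorem \ref{Classical},
\[
\E_t\E_k\,\kappa(t,k)\ov{\beta(tk)}=\E_t\big|\E_z\varphi(z+t)\ov{\varphi(z)}\big|^2=\sum_\alpha\rho(\{\alpha\})^2,
\]
where $\rho$ is the spectral measure of $\varphi$ for the translations. This measure has mass at most $1$, and
\[
\rho(\{\alpha\})=\|E(\varphi\ov\alpha|\cI)\|_2^2=|\E\,\nu\,\ov{q\alpha}|^2\le\delta^2.
\]
Thus \eqref{Atoms} is at most $\delta^2$, and \eqref{Exchange} completes the proof.
\end{proof}

\begin{lemma}\label{SecondStep}
If $\nu\in L^\infty(\cN)$, $E(\nu|\cQ)=0$, and $g\in L^\infty(m)$, then $W_{\nu,g}=0$.
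\end{lemma}

\begin{proof}
Assume that $|\nu|,|g|\le1$. Since $\cD_1$ is a $C^*$-algebra, there are $\nu_n\in\cD_1$ with $|\nu_n|\le1$ and $\delta_n:=\|\nu_n-\nu\|_2\to0$. We have $|\E\,\nu_n\ov q|\le\delta_n$ for all $q\in Q$. Let $u_1,u_2\in\ell^\infty(K)$ be bounded by $1$ and put $v=u_1(x)u_2(y)\nu_n(x+y)$. Lemma \ref{Fubini}(iii) gives $|\langle R_tv,v\rangle|\le\|H_t^{\nu_n}\|_\square$. By \eqref{vdC}, H\"older's inequality, and Lemma \ref{Inverse},
\[
\Big|\int u_1(x)u_2(y)\nu_n(x+y)g(xy)\,dm_2\Big|^2\le\E_t\|H_t^{\nu_n}\|_\square\le\delta_n^{1/2}.
\]
Letting $n\to\infty$ shows that $W_{\nu,g}$ integrates to $0$ against every $u_1(x)u_2(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Characteristic}]
Let $f^\sharp=E(f|\cI\vee\cN)$. Lemma \ref{FirstStep} and the symmetry of $\Lambda_g$ give $\Lambda_g(f,f)=\Lambda_g(f^\sharp,f^\sharp)$. Since $\cI$ and $\cN$ are independent, $f^\sharp-f^\flat$ lies in the closed span of the products $\iota\nu$ with $\iota\in L^\infty(\cI)$, $\nu\in L^\infty(\cN)$, and $E(\nu|\cQ)=0$. For such a product, Lemma \ref{SecondStep} gives $W_{\iota\nu,g}=\iota(y)W_{\nu,g}=0$. Hence $W_{f^\sharp,g}=W_{f^\flat,g}$.
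\end{proof}

\section{The Existence of Compact Models}\label{ModelProof}

In this section we prove Theorem \ref{Model}. We begin with the lemma that produces the infinite sets.

\begin{lemma}\label{Bipartite}
Let $D\subseteq K^2$ be symmetric and let $W=[1_D]$. If $\int WW^\top\,d(m\times m)>0$, then $B\times C\subseteq D$ for some infinite sets $B,C\subseteq K$.
\end{lemma}

\begin{proof}
Let $\omega$ be the symmetric measure $WW^\top\,d(m\times m)$, and let $D_b=\{y\ |\ (b,y)\in D\}$. Suppose that $S,T\subseteq K$ satisfy $\omega(S\times T)>0$, and put
\[
u(y)=1_T(y)\int_SW(x,y)W(y,x)\,dm(x).
\]
Then $\omega(S\times(T\cap D_b))=\int u1_{D_b}\,dm$ for each $b\in K$, and
\[
\E_b\,1_S(b)\int u1_{D_b}\,dm=\int u(y)\int_SW(x,y)\,dm(x)\,dm(y)\ge\int u^2\,dm>0.
\]
Here the equality holds for continuous $u$ by the definition of $W$, and in general by approximation in $L^2(m)$. The first inequality uses $0\le W\le1$. Hence infinitely many $b\in S$ satisfy $\omega(S\times(T\cap D_b))>0$. By symmetry, infinitely many $c\in T$ satisfy $\omega((S\cap D_c)\times T)>0$.

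Start with $S_0=T_0=K$. At stage $n$, choose a new element $b_n\in S_{n-1}$ such that $T_n=T_{n-1}\cap D_{b_n}$ satisfies $\omega(S_{n-1}\times T_n)>0$. Then choose a new element $c_n\in T_n$ such that $S_n=S_{n-1}\cap D_{c_n}$ satisfies $\omega(S_n\times T_n)>0$. If $i\le j$ then $c_j\in D_{b_i}$, and if $i>j$ then $b_i\in D_{c_j}$. We take $B=\{b_n\}_{n\ge1}$ and $C=\{c_n\}_{n\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Model}]
We first record that, for $g\in L^\infty(m)$,
\begin{equation}\label{ProductKernel}
[g(xy)]=\sum_\chi\chi(x)\chi(y)E(g\ov\chi|\cJ)(y),
\end{equation}
where $\chi$ runs over the characters of $K^\times$ and only countably many terms are nonzero. Indeed, $\chi E(g\ov\chi|\cJ)$ is the projection of $g$ onto the $\chi$-eigenspace of the dilations. If $g$ lies in that eigenspace, then $[g(xy)]=\chi(x)g(y)$ by \eqref{Iterated}. If $g$ is orthogonal to all eigenspaces, then $\E_x|\int u(y)g(xy)\,dm(y)|^2=0$ for each $u\in\ell^\infty(K)$ by Theorem \ref{Classical}(ii), so $[g(xy)]=0$.

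\medskip\noindent\emph{Construction of the model.}
Since $\cA$ is countable, we can make the following choices in order.
\begin{itemize}
\item A countable subgroup $Q_0\le Q$ such that $1_A^\flat$ is measurable with respect to $\cI$ and $Q_0$ for every $A\in\cA$.
\item A countable group $X_0$ of characters of $K^\times$ that contains every $\chi$ for which $E(1_A\beta_q\ov\chi|\cJ)\ne0$ for some $A\in\cA$ and $q\in Q_0$.
\item A $\cJ$-measurable map $\Psi$ from $\beta K$ to $Y=\mathbb C^{\NN}$ whose coordinates include all of the functions $E(1_A\beta_q\ov\chi|\cJ)$ with $A\in\cA$, $q\in Q_0$, and $\chi\in X_0$. We give $Y$ the distribution of $\Psi$.
\end{itemize}
Let $\Xi$ and $\Gamma$ be the duals of the discrete groups $Q_0$ and $X_0$. Define $\xi,\zeta:K\to\Xi$ and $\gamma:K\to\Gamma$ by
\[
\xi(z)(q)=q(z),\qquad\zeta(z)(q)=\beta_q(z),\qquad\gamma(z)(\chi)=\chi(z),
\]
and extend them continuously to $\beta K$. The restriction of $\gamma$ to $K^\times$ is a homomorphism with dense image, and the closure $Z$ of $\zeta(K)$ is a subgroup of $\Xi$.

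Since $E(\chi|\cJ)=0$ for $\chi\ne1$, the variable $\gamma$ has Haar distribution and is independent of $\Psi$. By Lemma \ref{Phases}(ii), $\xi$ has Haar distribution on $\Xi$ and is independent of the $\sigma$-algebra generated by $\cI$, $\gamma$, and $\Psi$. The same is true of $\zeta$, with $Z$ in place of $\Xi$. We define $V_A$ by
\[
V_A(\xi,\gamma,\Psi)=E(1_A|\xi,\gamma,\Psi),\quad\text{so that}\quad v_A(\gamma,\Psi)=E(1_A|\gamma,\Psi).
\]
Item (i) is immediate. Item (ii) holds because dilation by $t$ preserves $m$ and $\Psi$ and multiplies $\gamma$ by $\gamma(t)$.

\medskip\noindent\emph{A formula for $\Lambda_g$.}
Let $A,A'\in\cA$, $f=1_A$, and $g=1_{A'}$. Write $f^\flat(z)=F_0(\xi(z),z)$, where $F_0:\Xi\times\beta K\to[0,1]$ is measurable for the product of the Borel $\sigma$-algebra with $\cI$. Define $[0,1]$-valued functions $F$ and $G$ by
\[
F(\xi,\gamma,\Psi)=E(f^\flat|\xi,\gamma,\Psi),\qquad G(\zeta,\gamma,\Psi)=E(g|\zeta,\gamma,\Psi).
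\]
For $\iota\in L^\infty(\cI)$ and $q\in Q_0$, Equations \eqref{Phase} and \eqref{ProductKernel} give
\begin{align*}
W_{\iota q,g}(x,y)&=\iota(y)q(x)q(y)\sum_{\chi\in X_0}\chi(x)\chi(y)E(g\beta_q\ov\chi|\cJ)(y)\\
&=\iota(y)q(x)q(y)\int_Z\theta(q)\,G\big(\theta,\gamma(x)\gamma(y),\Psi(y)\big)\,d\theta.
\end{align*}
The second line is obtained by summing the Fourier series on $\Gamma$ of $E(g\beta_q|\gamma,\Psi)$. By linearity and continuity in $L^2(\Xi)\otimes L^2(\cI)$ we get
\[
W_{f^\flat,g}(x,y)=\int_ZF_0\big(\xi(x)\xi(y)\theta,y\big)\,G\big(\theta,\gamma(x)\gamma(y),\Psi(y)\big)\,d\theta.
\]

We multiply this kernel by its transpose and integrate. The variable $\eta=\xi(x)\xi(y)$ has Haar distribution and is independent of $\cI$, $\gamma$, and $\Psi$ in both coordinates. For fixed $\eta$, we may then replace each occurrence of $F_0$ by its conditional expectation on $(\gamma,\Psi)$, which is $F$. Together with Theorem \ref{Characteristic}, this gives $\Lambda_g(f,f)=\iint J(\psi,\psi')\,d\psi\,d\psi'$, where
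\[
J(\psi,\psi')=\int F(\eta\theta,s,\psi)\,F(\eta\theta',s',\psi')\,G(\theta,ss',\psi)\,G(\theta',ss',\psi')
\]
and the integral is over $\eta\in\Xi$, $\theta,\theta'\in Z$, and $s,s'\in\Gamma$.

\medskip\noindent\emph{Proof of (iii).}
By Lemma \ref{Bipartite} applied to $D=\{(x,y)\ |\ x+y\in A,\ xy\in A'\}$, it suffices to show that $\Lambda_g(f,f)=0$ contradicts \eqref{Positive}. So suppose that $J=0$ a.e.

The map $\psi\mapsto(F(\cdot,\cdot,\psi),G(\cdot,\cdot,\psi))$ takes values in a separable metric space, namely pairs of $[0,1]$-valued functions with the $L^1$ metric. Let $\Sigma$ be the support of its distribution. The number $J(\psi,\psi')$ is a continuous nonnegative function of the images of $\psi$ and $\psi'$, so that function vanishes on all of $\Sigma\times\Sigma$. Hence $J(\psi,\psi)=0$ for a.e.\ $\psi$. Writing $\theta'=\theta\tau$, we obtain for a.e.\ $(s,s',\psi)$ that
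\[
\int_Z\Big(\int_\Xi F(\eta,s,\psi)F(\eta\tau,s',\psi)\,d\eta\Big)\Big(\int_ZG(\theta,ss',\psi)G(\theta\tau,ss',\psi)\,d\theta\Big)d\tau=0.
\]
Both inner integrals are continuous nonnegative functions of $\tau$, so their product vanishes at $\tau=1$. Since $\int_ZG(\theta,s,\psi)\,d\theta=v_{A'}(s,\psi)$, it follows that
\begin{equation}\label{AlmostDone}
F(\eta,s,\psi)\,F(\eta,s',\psi)\,v_{A'}(ss',\psi)=0\quad\text{for a.e.\ }(\eta,s,s',\psi).
\end{equation}

Finally, a nonnegative function vanishes a.e.\ on the zero set of any of its conditional expectations. On the set where $F(\xi,\gamma,\Psi)=0$ we therefore have $f^\flat=0$ a.e., and hence $1_A=0$ a.e. This set is measurable with respect to $(\xi,\gamma,\Psi)$, so $V_A=0$ a.e.\ on $\{F=0\}$. Thus \eqref{AlmostDone} remains true with $V_A$ in place of $F$, which contradicts \eqref{Positive}.
\end{proof}

\section{Conjectures and Concluding Remarks}\label{Conclusion}

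Theorem \ref{Main}(i) shows that $(B+C)\cup BC$ is partition regular over $R\setminus\{0\}$ for every integral domain $R$ that contains an infinite field. Our proof does not reach $\NN$, which has no doubly invariant mean: translation invariance gives the even numbers mass $\frac12$, while dilation invariance gives them mass $1$. The rings $\mathbb F_p[t]$ present the same difficulty. Every infinite integral domain contains $\NN$, some $\mathbb F_p[t]$, or an infinite field, so these are the only remaining cases of the following question. The case of $\NN$ is the original question of \cite{KMRR1}.

\begin{question}
Is $(B+C)\cup BC$, with $B$ and $C$ infinite, partition regular over $\NN$ and over $R\setminus\{0\}$ for every infinite integral domain $R$?
\end{question}

By passing to subsets we can place each of $B$ and $C$ in a single cell, but we have no control over which cells these are. The theorem of Bowen and Sabok \cite{BS} suggests the following strengthening.

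\begin{conjecture}
For every finite partition of $\QQ^\times$, some cell contains $B\cup C\cup(B+C)\cup BC$ for infinite sets $B$ and $C$.
\end{conjecture}

To approach this by our method, one would insert the weights $1_A(x)1_A(y)$ into $\Lambda_g$. The proof of Lemma \ref{FirstStep} then breaks down, because these weights need not be $\cN$-measurable.

\end{document}
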